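\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\pr}{\operatorname{pr}}

\title[Finitely presented smooth mod $p$ representations]{Finitely presented smooth mod $p$ representations of reductive groups.}
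\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite product of reductive groups over local fields of residue characteristic $p$, and disregard the simple factors of its adjoint group that are compact or equal to $PGL_2(\QQ_p)$. We prove that the finitely presented smooth mod $p$ representations of $G$ form an abelian subcategory of all smooth representations if the remaining factors have total rank at most one. We prove the converse except when a single factor of small rank remains. The fields may have positive characteristic, and no condition is placed on the action of the centre.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a nonzero commutative noetherian ring $A$ in which $p$ is nilpotent, for instance a finite field of characteristic $p$. For a locally profinite group $G$, write $\Cc_A(G)$ for the category of $A[G]$-modules in which every vector has open stabiliser. All representations will be smooth in this sense, and $\ind$ denotes compact induction.

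\begin{definition}
An object $V$ of $\Cc_A(G)$ is \textbf{finitely generated} if it is so as an $A[G]$-module. It is \textbf{finitely presented} if it is the cokernel of a map $\ind_{K_1}^G W_1\to\ind_{K_2}^G W_2$, with $K_i$ compact open and $W_i$ finitely generated over $A$. The group $G$ is:
\begin{enumerate}
\item \textbf{coherent} if the finitely presented representations form an abelian subcategory of $\Cc_A(G)$;
\item \textbf{noetherian} if every subrepresentation of a finitely generated representation is finitely generated.
\end{enumerate}
\end{definition}

Shotton \cite{Sh} proved that $SL_2(F)$ is coherent when $F$ is a finite extension of $\QQ_p$, or a finite-dimensional division algebra over $\QQ_p$. He obtained the analogous statement for $Z$-finite representations of $GL_2(F)$, and asked what happens for other groups and for fields of positive characteristic.

In this paper a \emph{reductive group} is a finite product $G=\prod_i\mathbf G_i(F_i)$, where $F_i$ is a nonarchimedean local field of residue characteristic $p$ and $\mathbf G_i$ is a connected reductive $F_i$-group. The \emph{factors} of $G$ are the isotropic $F_i$-simple factors of the adjoint groups $\mathbf G_i^{\mathrm{ad}}$. A factor is \emph{exceptional} if it is $PGL_2$ over $\QQ_p$. Let $r(G)$ be the sum of the relative ranks of the non-exceptional factors. Our main result is:

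\begin{theorem}\label{thm:main}
Let $G$ be a reductive group.
\begin{enumerate}
\item If $r(G)\le 1$, then $G$ is coherent. If $r(G)=0$, then $G$ is noetherian.
\item If some Levi subgroup of $G$ (possibly $G$ itself) has two non-exceptional factors, then $G$ is not coherent.
\end{enumerate}
\end{theorem}

Call $G$ \emph{borderline} if it has exactly one non-exceptional factor, and this factor either has rank $2$, or is defined over $\QQ_p$ and has rank $3$, $4$ or $5$.

\begin{corollary}\label{cor:main}
A reductive group $G$ that is not borderline is coherent if and only if $r(G)\le 1$.
\end{corollary}

These results are proved in Section~\ref{sec:app}. Part (1) shows that $GL_2(F)$, and every other group of semisimple rank one, is coherent for every $F$. This removes the $Z$-finiteness hypothesis from \cite{Sh} and answers the question there about positive characteristic. Part (1) also gives coherent groups of arbitrarily large rank. For products of groups of semisimple rank one the answer is complete. For example, if $L$ is a number field, then $GL_2(L\otimes\QQ_p)$ is coherent if and only if at most one place $v\mid p$ has $L_v\ne\QQ_p$.

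Like \cite{Sh}, the proof of (1) uses an amalgam decomposition. We replace completed group rings and the theorem of \r{A}berg \cite{Ab} by a direct argument on the tree, which applies to any amalgam of noetherian groups. We combine it with a form of the Hilbert basis theorem: if $H$ is noetherian, then so is $H\times SL_2(\QQ_p)$. For (2), we show that each minimal non-exceptional group has a compactly induced representation which is a proper quotient of one of its own subrepresentations. Two such representations give a kernel that is not finitely generated, in the spirit of Stallings's examples in products of free groups \cite{St}.

The general question is raised again in \cite{EGH}, in connection with the categorical $p$-adic Langlands programme, and coherence appears as a hypothesis in \cite{SS}. The noetherian property of a single copy of $GL_2(\QQ_p)$ or $SL_2(\QQ_p)$ is treated in \cite{DEG} and \cite{AS}. Timmins \cite{Tim} proved that, for a split semisimple $p$-adic group, the ring used in \cite{Sh} is coherent only in rank one. That ring has non-smooth modules, so his theorem does not decide our question. Indeed, Theorem~\ref{thm:main} shows that the two properties differ for $SL_2(\QQ_p)^2$.

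Our use of the cohomology of a unipotent subgroup in Section~\ref{sec:self} is close to the work of Schraen \cite{Sch} and Wu \cite{Wu} on the non-admissibility of universal supersingular representations of $GL_2(F)$; see also \cite{Hen}. We also borrow the comparison of compact and parabolic induction from \cite{Her} and \cite{HV}, and a calculation with the Bruhat filtration from \cite{Em} and \cite{Ha}.

We expect Corollary~\ref{cor:main} to hold for borderline groups too, but we do not prove this. By Proposition~\ref{prop:levi}, it would be enough to show that a group with a single factor, of rank two, is never coherent.

\section{Finitely presented representations.}

Let $G$ be a locally profinite group. A quotient of a finitely presented representation by a finitely generated subrepresentation is finitely presented. Conversely, a surjection $V'\to V$ with $V'$ finitely generated and $V$ finitely presented has finitely generated kernel (compare \cite[\S2]{Sh}). To see this, note that $\Hom_G(V,-)$ commutes with filtered colimits. Hence $V'/V_0\to V$ splits for some finitely generated subrepresentation $V_0$ of the kernel, and the kernel modulo $V_0$ is a summand of $V'/V_0$. We use these facts without comment.

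\begin{lemma}\label{lem:crit}
Let $\mathcal J$ be a neighbourhood basis of $1\in G$ consisting of compact open subgroups. The following are equivalent:
\begin{enumerate}
\item $G$ is coherent;
\item for $J\in\mathcal J$, every map $A[G/J]^a\to A[G/J]^b$ has finitely generated kernel;
\item every finitely generated subrepresentation of a finitely presented representation is finitely presented.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (1) implies (2). Assume (2). A subrepresentation as in (3) has the form $V_1/V_0$, with $V_0\subset V_1\subset A[G/J]^b$ both finitely generated. For small $J'\in\mathcal J$, the representation $V_1$ is the image of a map $A[G/J']^a\to A[G/J]^b\subset A[G/J']^b$. So $V_1$ and $V_1/V_0$ are finitely presented.

Assume (3), and let $f$ be a map of finitely presented representations. Its cokernel and image are finitely presented. Its kernel is therefore finitely generated, and so finitely presented.
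\end{proof}

\begin{lemma}\label{lem:coeff}
If $G$ is coherent over $A$, then it is coherent over $\overline\FF_p$.
\end{lemma}

\begin{proof}
We use criterion (2) above. Let $\kappa$ be the quotient of $A$ by a maximal ideal. Since $\kappa[G/J]$ is finitely presented over $A$, the criterion holds over $\kappa$. It then holds over $\FF_p$ by faithful flatness, and over every finite extension of $\FF_p$ by restriction of scalars. Finally, each map $\overline\FF_p[G/J]^a\to\overline\FF_p[G/J]^b$ is defined over a finite field.
\end{proof}

\begin{lemma}\label{lem:change}
\leavevmode
\begin{enumerate}
\item An open subgroup of a coherent (resp.\ noetherian) group is coherent (resp.\ noetherian).
\item Let $H\to G$ be a continuous homomorphism such that, for every compact open $J\subset G$, the group $H$ acts on $G/J$ with finitely many orbits and compact stabilisers. A representation of $G$ is finitely generated if and only if it is finitely generated over $H$. If $H$ is coherent (resp.\ noetherian), then so is $G$.
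\item A closed normal subgroup of a coherent group is coherent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $H\subset G$ is open, then $\ind_H^G$ is exact and faithful, commutes with directed unions, and takes $A[H/J]$ to $A[G/J]$. It therefore preserves and reflects finite generation. Now apply Lemma~\ref{lem:crit}.

(2) The restriction of $A[G/J]$ to $H$ is a finite sum of representations $A[H/J']$ with $J'$ compact open. All the assertions follow from this and Lemma~\ref{lem:crit}.

(3) Let $H$ be closed and normal in the coherent group $G$. Let $J\subset G$ be compact open, put $J_H=J\cap H$, and let $f:A[H/J_H]^a\to A[H/J_H]^b$ be $H$-linear. The group $J$ acts smoothly on $H/J_H$ by conjugation. Choose an open normal subgroup $J'$ of $J$ that fixes the images under $f$ of the $a$ standard generators. Put $G'=HJ'$. Then $G'/J_HJ'=H/J_H$, and $f$ is $G'$-linear. Its kernel is finitely generated over $G'$ by (1), and over $H$ by (2).
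\end{proof}

\subsection{Hecke operators.}

Let $Q=MU$ be a parabolic subgroup of a reductive group, $U_0\subset U$ a compact open subgroup, and $V$ a representation of $Q$. If $m\in M$ and $mU_0m^{-1}\subset U_0$, we write $\Phi_m$ for the composite
\[
H^i(U_0,V)\xrightarrow{\ m\ }H^i(mU_0m^{-1},V)\xrightarrow{\ \mathrm{cores}\ }H^i(U_0,V).
\]
Here and below, cohomology is continuous cohomology. These operators satisfy $\Phi_{mm'}=\Phi_m\Phi_{m'}$ and commute with connecting maps. In degree zero,
\[
\Phi_mv=\sum_{u\in U_0/mU_0m^{-1}}umv.
\]

\begin{proposition}\label{prop:levi}
A Levi subgroup $M$ of a coherent reductive group $G$ is coherent.
\end{proposition}

\begin{proof}
Let $Q=MU$ and $\bar Q=M\bar U$ be opposite parabolic subgroups. There are arbitrarily small compact open subgroups $J$ with an Iwahori decomposition $J=U_0M_0\bar U_0=\bar U_0M_0U_0$. It suffices to show that every $M$-linear map $f:A[M/M_0]^a\to A[M/M_0]^b$ has finitely generated kernel. Put
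\[
M^+=\{m\in M: mU_0m^{-1}\subset U_0,\ m^{-1}\bar U_0m\subset\bar U_0\}.
\]
Any finite subset of $M$ is moved into $M^+$ by a central element of $M$. So we may assume that $f$ takes the standard generators $e_i$ into $A[M^+/M_0]^b$.

Define $\iota:A[M^+/M_0]\to A[G/J]$ by $\iota(mM_0)=\Phi_m(J)$. Then $\iota(mx)=\Phi_m\iota(x)$ for $m\in M^+$. Since $JmJ=U_0M_0mJ$, the map $\iota$ takes the characteristic function of $M_0mM_0$ to that of $JmJ$. Hence $\iota f(e_i)$ is $J$-invariant. Let $\tilde f:A[G/J]^a\to A[G/J]^b$ be the $G$-linear map taking the standard generators to the $\iota f(e_i)$. Then $\tilde f\iota=\iota f$ on $A[M^+/M_0]^a$.

Let $\bar Q$ act on $A[M/M_0]$ through $M$. Define a $\bar Q$-linear map $\pr:A[G/J]\to A[M/M_0]$ by sending $J$ to $M_0$, and every coset outside $\bar QJ=\bar QU_0$ to zero. For $u\in U_0$ and $m\in M^+$, we have $um\in\bar QU_0$ only if $u\in mU_0m^{-1}$. So $\pr\circ\iota$ is the identity. Moreover, if $gum\in\bar QU_0$, then $g\in\bar Q(mU_0m^{-1})u^{-1}\subset\bar QU_0$. Thus $\pr\circ\tilde f$ and $f\circ\pr$ both vanish on cosets outside $\bar QJ$. They agree on the remaining cosets by $\bar Q$-linearity.

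It follows that $\pr(\ker\tilde f)$ is an $M$-subrepresentation of $\ker f$ containing $\ker f\cap A[M^+/M_0]^a$. It is therefore all of $\ker f$. By assumption $\ker\tilde f$ is finitely generated over $G$, and so over $\bar Q$ by Lemma~\ref{lem:change}(2). Hence $\ker f$ is finitely generated over $M$.
\end{proof}

Now let $H$ be a reductive group over one field, or the group $GL_2(\QQ_p)/p^{\ZZ}$. Let $Z$ be the centraliser of a maximal split torus and $B=ZN$ a minimal parabolic subgroup. Let $K$ be a special maximal compact subgroup attached to a vertex of the corresponding apartment. A subscript $0$ will denote intersection with $K$. Thus $H=NZK$ and $B_0=Z_0N_0$. Put
\[
Z^+=\{z\in Z:zN_0z^{-1}\subset N_0\}.
\]
We fix an element of the split torus that strictly contracts $N$. The phrase ``for $t$ large'' will mean that $t$ is a sufficiently high power of this element.

If $W$ is a representation of $K$, then the part of $\ind_K^HW=\bigoplus_{h\in H/K}hW$ supported on $N_0Z^+K$ is the $N_0$-stable direct summand
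\begin{equation}\label{eq:plus}
\bigoplus_{z\in Z^+/Z_0}\ind_{zN_0z^{-1}}^{N_0}(zW).
\end{equation}

\begin{lemma}\label{lem:cone}
Let $W$ be a representation of $K$ over a field of characteristic $p$. Every nonzero subrepresentation of $\ind_K^HW$ contains a nonzero vector $\sum_z\Phi_zw_z$, where $z$ runs over finitely many representatives of $Z^+/Z_0$ and $w_z\in W^{N_0}$.
\end{lemma}

\begin{proof}
Let $v$ be a nonzero vector of the subrepresentation. For $t$ large, $tv$ lies in \eqref{eq:plus}. As $N_0$ is pro-$p$, the $N_0$-span of $tv$ contains a nonzero $N_0$-invariant vector. The invariants of the summand indexed by $z$ are $\Phi_z(W^{N_0})$.
\end{proof}

\section{Amalgams of noetherian groups.}

\begin{theorem}\label{thm:amalgam}
Let $G$ be a locally profinite group which is an amalgam $G_1*_{G_0}G_2$ of open subgroups. If $G_1$ and $G_2$ are noetherian, then $G$ is coherent.
\end{theorem}

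\begin{proof}
By Lemma~\ref{lem:change}(1), $G_0$ is also noetherian. A \emph{diagram} in a representation $V$ of $G$ is a triple $D=(D_0,D_1,D_2)$, where $D_i\subset V$ is a $G_i$-subrepresentation and $D_0\subset D_1\cap D_2$. Let $\Hc(D)$ be the cokernel of
\[
\partial:\ind_{G_0}^GD_0\to\ind_{G_1}^GD_1\oplus\ind_{G_2}^GD_2,\qquad g\otimes v\mapsto(g\otimes v,-g\otimes v).
\]
A nonzero element of the source is supported on a finite nonempty set of edges of the Bass--Serre tree, and some vertex lies on exactly one of these edges. So $\partial$ is injective. Let $V'\subset V$ be a subrepresentation. Applying this injectivity to the image of $D$ in $V/V'$, and using the snake lemma, we find that
\begin{equation}\label{eq:inj}
\Hc(D\cap V')\to\Hc(D)\quad\text{is injective.}
\end{equation}

Call $D$ \emph{finite} if each $D_i$ is finitely generated over $G_i$. In that case $D\cap V'$ is finite and $\Hc(D)$ is finitely presented, because the $G_i$ are noetherian. Since the tree is connected, $\Hc(V,V,V)=V$. Hence $V$ is the filtered colimit of the $\Hc(D)$ with $D$ finite.

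Suppose now that $V$ is finitely presented and $V'$ is finitely generated. Choose a finite $D$ such that $D_0$ contains generators of both. The kernel of the surjection $\Hc(D)\to V$ is finitely generated, so it maps to zero in $\Hc(E)$ for some finite $E\supset D$. By \eqref{eq:inj} for $E$, the kernel of the surjection $\Hc(D\cap V')\to V'$ maps to zero in $\Hc(E\cap V')$. We obtain a section of $\Hc(E\cap V')\to V'$. Thus $V'$ is a direct summand of a finitely presented representation, and so is finitely presented. Now apply Lemma~\ref{lem:crit}.
\end{proof}

\subsection{A basis theorem for $SL_2(\QQ_p)$.}

Put $\Gamma=GL_2(\QQ_p)/p^{\ZZ}$ and $K=GL_2(\ZZ_p)$. Let $B$ be the upper triangular subgroup, and write $\Phi=\Phi_{\operatorname{diag}(p,1)}$. Up to twist by a character of $\Gamma$, the irreducible $\FF_p$-representations of $K$ are the $\sigma=\operatorname{Sym}^r\FF_p^2$ with $0\le r\le p-1$. Let $P=\ind_K^\Gamma\sigma$, and let $w$ span $\sigma^{N_0}$. The Hecke operator $T\in\End_\Gamma(P)$ of Barthel and Livn\'e is given by
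\[
Tw=\Phi w\quad(r>0),\qquad Tw=\Phi w+\Pi w\quad(r=0),\qquad\text{where }\Pi=\begin{pmatrix}0&1\\p&0\end{pmatrix}.
\]
We use two facts about it, valid for all $p$.
\begin{itemize}
\item The $\FF_p[T]$-module $P$ is free \cite[Theorem~19]{BL}.
\item For $\lambda\in\overline\FF_p$, the representation $(P\otimes\overline\FF_p)/(T-\lambda)$ has finite length and admissible constituents. This is due to \cite{BL} for $\lambda\neq0$, and to \cite{Br} for $\lambda=0$.
\end{itemize}

\begin{lemma}\label{lem:generic}
Let $\Nc$ be a torsion-free $\FF_p[T]$-module. Every nonzero $\Gamma$-subrepresentation $V$ of $P\otimes_{\FF_p[T]}\Nc$ contains $P\otimes n$ for some nonzero $n\in\Nc$.
\end{lemma}

\begin{proof}
Put $w'=\Phi w$. Then $Tw'=\Phi w'$; for $r=0$ this is because $\Phi\Pi w=pw=0$. In particular, the subrepresentation $P'$ generated by $w'$ is $T$-stable. If $r>0$, then $P'=TP$. If $r=0$, then $Tw\equiv\Pi w$ and so $T^2w\equiv\Pi^2w=w$ modulo $P'$. In both cases $P'\supset hP$ for some nonzero $h\in\FF_p[T]$.

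Since $\Nc$ is a directed union of finite free modules, we may assume that $\Nc=\FF_p[T]^m$, so that $V\subset P^m$. By Lemma~\ref{lem:cone}, $V$ contains a vector $(g_1(\Phi)w,\dots,g_m(\Phi)w)$, where the polynomials $g_i$ are not all zero. Applying $\Phi$ shows that $V$ contains $w'\otimes n'$, with $n'=(g_1(T),\dots,g_m(T))$. Take $n=hn'$.
\end{proof}

\begin{theorem}\label{thm:basis}
If $H$ is a noetherian locally profinite group, then so is $H\times SL_2(\QQ_p)$.
\end{theorem}

\begin{proof}
The group $SL_2(\QQ_p)$ is a quotient of the open subgroup $SL_2(\QQ_p)\times(1+p^2\ZZ_p)$ of $\Gamma$. So it suffices to treat $H\times\Gamma$. We must show that $A[H/J]\otimes_{\ZZ}\ZZ[\Gamma/J']$ is a noetherian module, for compact open $J\subset H$ and $J'\subset K$. Filter it by powers of $p$, and then by a composition series of $\FF_p[K/J']$. After twisting, we are reduced to
\[
P\otimes_{\FF_p}Y=P\otimes_{\FF_p[T]}Y[T],
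\]
where $Y$ is a finitely generated representation of $H$ killed by $p$.

We prove that $P\otimes_{\FF_p[T]}\Nc$ is a noetherian $A[H\times\Gamma]$-module for every finitely generated representation $\Nc$ of $H$ over $(A/p)[T]$. Such an $\Nc$ is a quotient of some $Y[T]$, so it is a noetherian $A[T][H]$-module by the Hilbert basis theorem. By noetherian induction we may assume the claim for all proper quotients of $\Nc$. Note that $P\otimes_{\FF_p[T]}-$ is exact.

Suppose first that $\Nc$ is torsion-free over $\FF_p[T]$. Let $V\subset P\otimes_{\FF_p[T]}\Nc$ be a nonzero $A[H\times\Gamma]$-submodule, and put
\[
\Nc'=\{n\in\Nc:P\otimes n\subset V\}.
\]
This is an $A[T][H]$-submodule, since $P\otimes Tn=TP\otimes n$. It is nonzero by Lemma~\ref{lem:generic}. The quotient by $V$ is a quotient of $P\otimes_{\FF_p[T]}(\Nc/\Nc')$, and so is noetherian. As $V$ was arbitrary, $P\otimes_{\FF_p[T]}\Nc$ is noetherian.

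Otherwise the submodule $\Nc'$ killed by some irreducible $f\in\FF_p[T]$ is nonzero, and it suffices to prove the claim for $\Nc'$. This module is finitely generated over $A[H]$, and hence noetherian over $A[H]$. The representation $P\otimes_{\FF_p[T]}\Nc'$ is a quotient of $(P/fP)\otimes_{\FF_p}\Nc'$, and $P/fP$ has finite length and admissible constituents. So it is enough to consider $\pi\otimes_{\FF_p}\Nc'$ with $\pi$ irreducible and admissible. The ring $E=\End_\Gamma(\pi)$ is finite. As a representation of $\Gamma$, the module $\pi\otimes\Nc'$ is a direct sum of copies of $\pi$. Hence $V\mapsto\Hom_\Gamma(\pi,V)$ embeds its lattice of $A[H\times\Gamma]$-submodules in the lattice of $A[H]$-submodules of the noetherian module $E\otimes_{\FF_p}\Nc'$.
\end{proof}

\section{Subquotients of compact inductions.}\label{sec:self}

In this section the coefficient ring is $k=\overline\FF_p$. Write $V\succ V'$ if $V$ has subrepresentations $0\ne E_0\subset E$ with $E/E_0\cong V'$. This relation is transitive. If $V'$ is finitely generated, then $E$ may be taken finitely generated: replace it by the span of lifts of generators of $V'$ and one nonzero vector of $E_0$.

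\begin{theorem}\label{thm:self}
Let $\mathbf H$ be a simply connected, almost $F$-simple group over a local field $F$ of residue characteristic $p$. Suppose that either
\begin{enumerate}
\item[(a)] $\mathbf H$ has relative rank one and is not $SL_2$ over $\QQ_p$, or
\item[(b)] $F=\QQ_p$ and $\mathbf H$ is split of rank two.
\end{enumerate}
Then $H=\mathbf H(F)$ has a finitely presented representation $P$, on which the centre acts trivially, such that $P\succ P$.
\end{theorem}

\subsection{Weights and principal series.}

We keep the notation introduced before Lemma~\ref{lem:cone}. Let $\bar B=Z\bar N$ be opposite to $B$. Let $I\subset K$ be the Iwahori subgroup containing $B_0$, let $I_1$ be its pro-$p$ radical, and put $Z_1=Z\cap I_1$. We recall some consequences of Bruhat--Tits theory \cite{Ti}. The group $Z/Z_0$ is a lattice, $Z_0/Z_1=I/I_1$ is finite abelian of order prime to $p$, and $I_1=N_0Z_1(\bar N\cap I_1)$. The quotient of $K$ by its pro-$p$ radical is a finite reductive group in characteristic $p$. The images of $I$ and $N_0$ in it are a Borel subgroup and its unipotent radical.

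Let $\Lambda$ be the group of values at a fixed uniformiser of the cocharacters of the split torus. It is central in $Z$, and embeds with finite index in $Z/Z_0$. Put $R=k[\Lambda\cap Z^+]$, a noetherian domain. It acts on $H^i(N_0,V)$ through the operators $\Phi_t$, and this action commutes with that of $Z_0$. Call an element \emph{free} if its annihilator in $R$ is zero.

For a smooth character $\chi:Z_0\to k^\times$, put
\[
\mf=\ind_{Z_0}^Z\chi,\qquad \Pc_\chi=\Ind_{\bar B}^H\mf .
\]
Thus $\Pc_\chi$ consists of the smooth functions $f:H\to\mf$ with $f(z\bar nh)=zf(h)$. Let $e$ be the standard generator of $\mf$. For $m\in\mf$, let $[m]\in\Pc_\chi$ be the function supported on $\bar BN_0$ with constant value $m$ on $N_0$. Then
\begin{equation}\label{eq:hecke}
\Phi_z[m]=[zm]\qquad(z\in Z^+).
\end{equation}
As $H=\bar BK$, we may regard $\Ind_{\bar B_0}^K\chi$ as a $K$-subrepresentation of $\Pc_\chi$. It contains $[e]$. Let $\sigma_\chi$ be the $K$-span of $[e]$, and put
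\[
P_\chi=\ind_K^H\sigma_\chi .
\]

For $v$ fixed by $I_1$, write $[I_1gI_1]v=\sum_{x\in I_1gI_1/I_1}xv$. Let $w_0\in K$ represent the longest element of the Weyl group. Carter and Lusztig \cite[\S7]{CL} showed that the intertwining operator attached to $w_0$, between principal series of a finite reductive group in defining characteristic, has irreducible image with a unique line of unipotent invariants. In our notation this says:
\begin{itemize}
\item[(CL)] The representation $\sigma_\chi$ is irreducible and $\sigma_\chi^{N_0}$ is spanned by $[e]$. If $v$ is an $I$-eigenvector in a representation of $K$, and $[I_1w_0I_1]v$ is nonzero with $Z_0$-character $\chi$, then $[I_1w_0I_1]v$ generates a copy of $\sigma_\chi$.
\end{itemize}

\begin{lemma}\label{lem:embed}
\leavevmode
\begin{enumerate}
\item Let $W\subset\Ind_{\bar B_0}^K\chi$ be a subrepresentation such that $W^{N_0}$ is spanned by $[e]$. Then $\ind_K^HW\to\Pc_\chi$ is injective. In particular $P_\chi\subset\Pc_\chi$.
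\item Every finitely generated subrepresentation of $\Pc_\chi$ embeds in $P_\chi$. Hence, if $V$ is finitely generated and $\Pc_\chi\succ V$, then $P_\chi\succ V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:cone} and \eqref{eq:hecke}, since the vectors $ze$ for $z\in Z^+/Z_0$ are linearly independent.

For (2), note that $t\in\Lambda$ acts on $\mf$ by a $Z$-automorphism, and so gives an $H$-automorphism $T_t$ of $\Pc_\chi$ with $T_t[m]=[tm]$. By \eqref{eq:hecke}, $T_tP_\chi\subset P_\chi$ for $t\in\Lambda\cap Z^+$. The directed union of the $T_t^{-1}P_\chi$, for such $t$, contains every $[m]$. The $B$-translates of the $[m]$ span the functions supported on $\bar BN$, and the $H$-translates of those span $\Pc_\chi$. So the union is $\Pc_\chi$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $V$ be a representation of $H$ and let $v\in V^{N_0}$ be free. Then $P_\chi$ embeds in $V$, for some constituent $\chi$ of the $Z_0$-span of $v$.
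\end{lemma}

\begin{proof}
The $R$-module $R[Z_0]v$ is finitely generated. Multiplying it by a nonzero element of $R$ that kills its torsion, we get a nonzero torsion-free $Z_0$-stable submodule. This contains a $Z_0$-eigenvector $v_1$, whose character $\chi$ is as in the statement.

For $t$ large, $tv_1$ is fixed by
\[
I_1\cap tI_1t^{-1}=(tN_0t^{-1})Z_1(\bar N\cap I_1).
\]
The cosets of this group in $I_1$ are represented by $N_0/tN_0t^{-1}$. So $v_2=\Phi_tv_1$ is fixed by $I_1$. Since $t$ strictly contracts $N$, the lengths in the affine Weyl group satisfy $\ell(t)=\ell(w_0)+\ell(w_0^{-1}t)$. Therefore
\[
v_3:=\Phi_tv_2=[I_1tI_1]v_2=[I_1w_0I_1]\bigl([I_1w_0^{-1}tI_1]v_2\bigr).
\]
The vector in parentheses is an $I$-eigenvector, and $v_3$ is free with character $\chi$. By (CL) there is a map $P_\chi\to V$ taking $[e]$ to $v_3$.

Suppose that its kernel is nonzero. By Lemma~\ref{lem:cone} and \eqref{eq:hecke}, the $m\in k[Z^+]e$ with $[m]$ in the kernel form a nonzero $Z^+$-stable space $\mf'$. Then $k[\Lambda]\mf'$ is a nonzero $Z$-subrepresentation of $\mf$. Since $Z$ permutes the $Z_0$-eigenspaces of $\mf$ transitively, $k[\Lambda]\mf'$ meets the $\chi$-eigenspace. That eigenspace is a twisted group algebra of the lattice $\operatorname{Stab}_Z(\chi)/Z_0$. It is thus a domain, finite over its central subalgebra $k[\Lambda]$, and so each of its nonzero left ideals contains a nonzero element of $k[\Lambda]$. Multiplying by a large $t$, we find $0\ne r\in R$ with $re\in\mf'$. Then $rv_3=0$, a contradiction.
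\end{proof}

\subsection{Cohomology.}

We will find free vectors using the exact sequence of $R[Z_0]$-modules
\begin{equation}\label{eq:les}
(\Pc_\chi/P_\chi)^{N_0}\to H^1(N_0,P_\chi)\to H^1(N_0,\Pc_\chi).
\end{equation}
By Shapiro's lemma, $\Phi_t$ maps $H^1(N_0,\sigma_\chi)$ isomorphically onto the first cohomology of the summand of \eqref{eq:plus} indexed by $t$. So there is an injection of $R[Z_0]$-modules
\begin{equation}\label{eq:lower}
R\otimes_kH^1(N_0,\sigma_\chi)\hookrightarrow H^1(N_0,P_\chi).
\end{equation}

To bound the last term of \eqref{eq:les}, we use the Bruhat filtration of $\Pc_\chi$. It is $B$-stable, and its graded pieces $C_w$ are indexed by the relative Weyl group. The piece $C_w$ consists of functions on $\bar BwN$ with compact support modulo $\bar B$. It is identified with $C_c^\infty(N_w\backslash N,\mf)$, where $N_w=N\cap w^{-1}\bar Nw$.

\begin{lemma}\label{lem:bruhat}
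\leavevmode
\begin{enumerate}
\item The $R$-module $H^1(N_0,C_w)$ is torsion, unless $F=\QQ_p$ and $\dim N_w=1$.
\item Suppose that $\mathbf H$ is split over $\QQ_p$, that $\chi=1$, and that $w$ is the reflection in a simple root $\alpha$. Then $H^1(N_0,C_w)\otimes_R\operatorname{Frac}R$ is one-dimensional, and $Z_0$ acts on it by the reduction of $\alpha^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C'_w\subset C_w$ consist of the functions supported on $N_wN_0$. It is an $N_0$-stable direct summand, preserved by $Z^+$. Each element of $C_w$ is moved into $C'_w$ by a large $t$. So the quotient of $H^1(N_0,C_w)$ by $H^1(N_0,C'_w)$ is torsion.

Put $U=N_w\cap N_0$. Restriction to $U$, followed by evaluation at $w$, gives the Shapiro isomorphism
\[
H^1(N_0,C'_w)\cong H^1(U,\FF_p)\otimes\mf .
\]
It carries $\Phi_z$ to the operator $\Phi_z$ for $U$, where $z$ acts on $\mf$ through $wzw^{-1}$. This follows from the double coset formula for restriction and corestriction. Only the trivial double coset in $U\backslash N_0/zN_0z^{-1}$ contributes, because $zC'_w$ is supported on $N_w(zN_0z^{-1})$.

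In (2) we have $U\cong\ZZ_p$ and $\mf=k[\Lambda]$. Corestriction between open subgroups of $\ZZ_p$ is an isomorphism on $H^1(-,\FF_p)$, and $Z_0$ acts on $\Hom(U,\FF_p)$ by $\alpha^{-1}$. This proves (2).

For (1) we may assume that $N_w\neq1$. It is enough to show that the corestriction $H^1(U',\FF_p)\to H^1(U,\FF_p)$ vanishes for all sufficiently small open subgroups $U'\subset U$.

If $F$ has characteristic $p$, then $U$ is nilpotent of $p$-power exponent, so it has a central element $c$ of order $p$. If $c\notin U'$, the corestriction factors through $U'\times\langle c\rangle$. Restriction from this group to $U'$ is surjective, and restriction followed by corestriction is multiplication by $p$. So the corestriction vanishes.

If $F$ has characteristic zero, then $U$ is a torsion-free $p$-adic analytic pro-$p$ group of dimension $d\geq2$. It is a Poincar\'e group of dimension $d$, and corestriction on $H^1$ is the transpose of restriction on $H^{d-1}$; see \cite{La} and \cite[I.4.5]{Se}. The finite group $H^{d-1}(U,\FF_p)$ restricts to zero on all small open subgroups, since $d-1>0$.
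\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:self} in case \textup{(a)}]
Here $N_w$ is $1$ or $N$, and the hypothesis excludes the case where $F=\QQ_p$ and $\dim N=1$. So $H^1(N_0,\Pc_\chi)$ is torsion for every $\chi$.

Restriction of functions gives a map $\sigma_\chi\to C^\infty(N_0,k)$. It is an isomorphism on $N_0$-invariants, and therefore injective. Its cokernel is nonzero, and so has nonzero invariants. Hence $H^1(N_0,\sigma_\chi)\neq0$. By \eqref{eq:les} and \eqref{eq:lower}, $(\Pc_\chi/P_\chi)^{N_0}$ contains a free vector. Lemmas~\ref{lem:free} and~\ref{lem:embed}(2) now give $P_\chi\succ P_{\chi'}$ for some $\chi'$.

Start with $\chi=1$ and repeat. There are only finitely many characters, so one of them recurs, and then $P_\chi\succ P_\chi$. The centre acts trivially on this $P_\chi$, because it is a subquotient of $P_1$.
\end{proof}

\subsection{Split groups of rank two.}

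We now assume (b). Take $K=\mathbf H(\ZZ_p)$ for the Chevalley model of $\mathbf H$, with split maximal torus $\mathbf Z$. For a weight $\nu$, let $\bar\nu$ be the resulting character $Z_0\to\mathbf Z(\FF_p)\to k^\times$.

Let $\alpha,\beta$ be the simple roots, with $\alpha$ short, and let $\rho$ be half the sum of the positive roots. Let $\gamma$ be the highest short root. It is $\alpha+\beta$ in types $A_2$ and $B_2$, and $2\alpha+\beta$ in type $G_2$. Thus $\gamma$ is not simple, the coefficient of $\beta$ in $\gamma$ is $1$, and $\langle\gamma,\delta^\vee\rangle\in\{0,1\}$ for every positive root $\delta\ne\gamma$.

For a dominant weight $\nu$, let $\nabla(\nu)$ be the space of regular functions $f$ on $\mathbf H_k$ with $f(\bar bh)=\nu(\bar b)f(h)$ for $\bar b$ in the opposite Borel subgroup. Its socle is the irreducible algebraic representation $L(\nu)$. Put
\[
\lambda=(p-1)\rho-\gamma,\qquad\mu=\lambda-(p-2)\gamma=(p-1)(\rho-\gamma).
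\]
Both weights are dominant, $\bar\lambda=\bar\gamma^{-1}$, and $\bar\mu=1$.

\begin{lemma}\label{lem:jantzen}
If $p$ is odd, then $L(\mu)$ is a composition factor of $\nabla(\lambda)/L(\lambda)$.
\end{lemma}

\begin{proof}
Let $\mathrm X(\nu)$ be the character given by Weyl's formula, and write $w\cdot\nu=w(\nu+\rho)-\rho$. The Weyl module of highest weight $\lambda$ has the same composition factors as $\nabla(\lambda)$. By Jantzen's sum formula \cite[II.8.19]{Ja}, its radical has a filtration $V^1\supset V^2\supset\cdots$, with $V^1$ the whole radical, such that
\[
\sum_{i>0}\operatorname{ch}V^i=\sum_{\delta>0}\ \sum_{0<mp<\langle\lambda+\rho,\delta^\vee\rangle}v_p(mp)\,\mathrm X(\lambda-d\delta),\qquad d=\langle\lambda+\rho,\delta^\vee\rangle-mp.
\]
We have $\lambda+\rho=p\rho-\gamma$. So no simple root $\delta$ contributes, and $d\equiv-\langle\gamma,\delta^\vee\rangle\pmod p$. There is one term with $\delta=\gamma$ and $d=p-2$, which is a positive multiple of $\mathrm X(\mu)$. In every other term $d\geq p-1$.

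Let $c(\nu)$ be the coefficient of $\beta$ in $\lambda-\nu$. We claim that, for each of these other terms, $c(w\cdot(\lambda-d\delta))\geq p-1$ for all $w$ in the Weyl group. Let $b$ be the coefficient of $\beta$ in $w\delta$. Then
\[
c(w\cdot(\lambda-d\delta))=c(w\cdot\lambda)+db=c(ws_\delta\cdot\lambda)-mpb.
\]
Since $c\geq0$ on the orbit of $\lambda$, the claim follows if $b\neq0$. If $b=0$, then $w\delta=\pm\alpha$, so $w\notin\{1,s_\alpha\}$. In that case $c(w\cdot\lambda)\geq c(s_\beta\cdot\lambda)=\langle\lambda+\rho,\beta^\vee\rangle\geq p-1$. This proves the claim.

Hence every weight occurring in the other terms has $c\geq p-1$. Every weight $\nu\geq\mu$ has $c(\nu)\le p-2$. So $\mu$ is a maximal weight of $V^1$, and $L(\mu)$ is a composition factor of $V^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:self} in case \textup{(b)}]
We show that $P_1\succ P_1$.

Restriction to $\mathbf H(\FF_p)$ gives a $K$-linear map $\nabla(\nu)\to\Ind_{\bar B_0}^K\bar\nu$. If $\nu$ is strictly dominant, the highest weight vector vanishes off the big cell, and so maps to a nonzero multiple of $[e]$. The Steinberg module $\nabla((p-1)\rho)$ is irreducible for $\mathbf H(\FF_p)$, of dimension $|\mathbf N(\FF_p)|$. It is therefore identified with $\sigma_1$. Restriction to $N_0$ is injective on $\sigma_1$ by (CL), and so identifies $\sigma_1$ with the space of all functions on $\mathbf N(\FF_p)$.

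Let $N_+$ be the kernel of $N_0\to\mathbf N(\FF_p)$. Shapiro's lemma gives $H^1(N_0,\sigma_1)=H^1(N_+,k)$. The group $N_+$ surjects onto $\operatorname{Lie}\mathbf N_{\FF_p}$, so $H^1(N_0,\sigma_1)$ contains $\bigoplus_{\delta>0}\bar\delta^{-1}$ as a representation of $Z_0$.

Regard $\mathbf Z(\FF_p)$, whose order is prime to $p$, as a subgroup of $Z_0$. Take its $\bar\gamma^{-1}$-eigenspaces in \eqref{eq:les}, with $\chi=1$. By \eqref{eq:lower}, the middle term has $R$-rank at least the number of positive roots $\delta$ with $\bar\delta=\bar\gamma$. By Lemma~\ref{lem:bruhat}, the last term has rank at most the number of simple roots with this property. Since $\gamma$ is not simple, the first term contains a free vector. Lemmas~\ref{lem:free} and~\ref{lem:embed}(2) give
\[
P_1\succ P_{\bar\lambda}.
\]
If $p=2$, then $\bar\lambda=1$ and we are done.

Let $p$ be odd, so that $\lambda$ is strictly dominant. Multiplication by the highest weight vector of $\nabla(\gamma)$ is an $N_0$-linear injection $\nabla(\lambda)\to\nabla((p-1)\rho)$. So $\nabla(\lambda)^{N_0}$ is the highest weight line. It follows that $\nabla(\lambda)$ embeds in $\Ind_{\bar B_0}^K\bar\lambda$, and that $\ind_K^H\nabla(\lambda)\subset\Pc_{\bar\lambda}$ by Lemma~\ref{lem:embed}(1). By Lemma~\ref{lem:jantzen},
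\[
\ind_K^H\nabla(\lambda)\succ\ind_K^HL(\mu).
\]
The highest weight vector of $L(\mu)$ is a free vector of $\ind_K^HL(\mu)$, by \eqref{eq:plus}, and its character is $\bar\mu=1$. So $\ind_K^HL(\mu)$ contains $P_1$, by Lemma~\ref{lem:free}. Lemma~\ref{lem:embed}(2) now gives $P_{\bar\lambda}\succ P_1$.
\end{proof}

\subsection{Products.}

\begin{proposition}\label{prop:product}
For $i=1,2$, let $H_i$ be a locally profinite group with a finitely presented $k$-representation $V_i$ such that $V_i\succ V_i$. Then $V_1\otimes_kV_2$ has a finitely generated $(H_1\times H_2)$-subrepresentation that is not finitely presented.
\end{proposition}

\begin{proof}
Choose finitely generated subrepresentations $E_i\subset V_i$ and surjections $x_i:E_i\to V_i$ with nonzero kernels. Consider
\[
x_1\otimes1-1\otimes x_2:E_1\otimes E_2\to V_1\otimes V_2 .
\]
Its source is finitely generated. To prove that its image is not finitely presented, we show that its kernel $V$ is not finitely generated.

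For $v\in V$ put $\theta v=(x_1\otimes1)v=(1\otimes x_2)v$. If $v\in Y_1\otimes Y_2$, with $Y_i\subset E_i$ finite-dimensional, then
\[
\theta v\in(V_1\otimes Y_2)\cap(Y_1\otimes V_2)=Y_1\otimes Y_2 .
\]
Also $(x_1\otimes1)\theta v=(x_1\otimes x_2)v=(1\otimes x_2)\theta v$. So $\theta$ is an endomorphism of the representation $V$, and each vector of $V$ is killed by a nonzero polynomial in $\theta$.

The kernel of $\theta$ contains $\ker x_1\otimes\ker x_2\neq0$. On the other hand, $\theta$ is surjective. Indeed, choose $k$-linear sections $s_i$ of $x_i$, and for $v\in V$ put
\[
u=(s_1\otimes1)v+(1\otimes s_2)v-(s_1\otimes s_2)\theta v\in E_1\otimes E_2 .
\]
Then $(x_1\otimes1)u=v=(1\otimes x_2)u$.

If $V$ were finitely generated, a single polynomial $g(\theta)\theta^j$ with $g(0)\neq0$ would kill it. Surjectivity would give $g(\theta)=0$, and $\theta$ would be invertible. This is a contradiction.
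\end{proof}

\section{Applications.}\label{sec:app}

We return to the coefficient ring $A$. For a reductive group $G=\prod_i\mathbf G_i(F_i)$, let $G^{\mathrm{sc}}$ be the product of the groups of points of the simply connected covers of the derived groups of the $\mathbf G_i$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
Choose a discrete cocompact subgroup $\ZZ^l$ of the centre of $G$. Both $G$ and $\ZZ^l\times G^{\mathrm{sc}}$ act properly and cocompactly on the extended building of $G$. So Lemma~\ref{lem:change}(2) applies to $\ZZ^l\times G^{\mathrm{sc}}\to G$, and we may replace $G$ by
\[
\ZZ^l\times G^{\mathrm{sc}}=\ZZ^l\times C\times SL_2(\QQ_p)^m\times H .
\]
Here $C$ is compact. The group $H$ is trivial if $r(G)=0$, and is simply connected of rank one if $r(G)=1$.

For any profinite group $C'$, a finitely generated representation of $\ZZ^l\times C'$ is a finitely generated $A[\ZZ^l]$-module. So $\ZZ^l\times C'$ is noetherian, and by Theorem~\ref{thm:basis} so is $\ZZ^l\times C'\times SL_2(\QQ_p)^m$. This settles the case $r(G)=0$, since noetherian groups are coherent.

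If $r(G)=1$, then $H$ acts on its Bruhat--Tits tree with an edge as fundamental domain. So it is an amalgam $K_1*_IK_2$ of compact open subgroups. Then $G$ is the amalgam of the two noetherian open subgroups $\ZZ^l\times(C\times K_i)\times SL_2(\QQ_p)^m$ along their intersection, and Theorem~\ref{thm:amalgam} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
We first check that each non-exceptional factor has a Levi subgroup with a factor whose simply connected cover is as in Theorem~\ref{thm:self}. Suppose that no Levi subgroup of semisimple rank one gives case (a). Then the field is $\QQ_p$ and all relative root spaces are one-dimensional. The minimal Levi subgroup of an isotropic adjoint simple group acts faithfully on the sum of the root spaces, so it is a split torus. The factor is therefore split. It has rank at least two, as it is not exceptional, and two adjacent simple roots give case (b).

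So $G$ has a Levi subgroup $M$ such that $M^{\mathrm{sc}}$ has a direct factor $H_1\times H_2$, with both $H_i$ as in Theorem~\ref{thm:self}. Let $V_i$ be the representation of $H_i$ given by that theorem. The map $H_1\times H_2\to M$ is proper with finite central kernel, and its image $H'$ is a closed normal subgroup. The finitely presented representation $V_1\otimes V_2$ descends to $H'$. By Proposition~\ref{prop:product} and Lemma~\ref{lem:crit}, $H'$ is not coherent over $\overline\FF_p$. By Lemma~\ref{lem:change}(3) and Proposition~\ref{prop:levi}, neither are $M$ and $G$. By Lemma~\ref{lem:coeff}, $G$ is not coherent over $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose that $r(G)\geq2$ and that $G$ is not borderline. We must check that Theorem~\ref{thm:main}(2) applies. This is clear unless $G$ has exactly one non-exceptional factor.

If that factor is defined over a field other than $\QQ_p$, it has rank at least three. It then has two non-adjacent simple roots, which define a Levi subgroup with two non-exceptional factors.

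If it is defined over $\QQ_p$, it has rank at least six, so its relative Dynkin diagram contains a path with five vertices. The two vertices at each end of this path define a Levi subgroup with two factors of rank two.
\end{proof}

\end{document}
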